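\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large\bf Lightest scalar meson of the instanton liquid\\[2mm]
as a dilatation mode of quark and gluon condensates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}
{\small The mixing of the $\sigma$-meson with phonon-like excitations of the
instanton liquid is solved in the mean field approximation. The local density,
the entire size distribution and the quark mass field are all allowed to
fluctuate. For two flavours the scalar channel is stable at any packing
fraction, and the stiffness of the mean instanton size is found exactly. To
leading order in the packing fraction the lowest state is obtained in closed
form. The familiar pole near twice the quark mass disappears, and the lightest
scalar is a uniform dilatation of the pseudoparticles. For two flavours it leaves
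the constituent quark mass unchanged and couples with equal relative strength to
the quark and gluon condensates. Its two-pion width is given by a single term.}
\end{quote}
\vspace{0.5cm}

The position of the lightest scalar resonance is now well known from the
dispersive analysis of $\pi\pi$-scattering \cite{CCL}. Its composition is less
clear, and its dependence on the number of colours $N_c$ suggests that it is not
an ordinary quark-antiquark state \cite{Pel}. The instanton liquid model (ILM)
\cite{DP84,DP86,SS} is a natural place to ask what a scalar meson is made of,
because the same pseudoparticles produce both the quark and the gluon condensate.

In analytic treatments of the ILM the $\sigma$-meson comes from summing quark
bubbles in an ensemble of fixed size \cite{DP86}. Its mass is about twice the
dynamical quark mass, and the method remains in current use \cite{Liu}. Kacir,
Prakash and Zahed \cite{KPZ} added a fluctuating density, but treated its mixing
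with a pole at $640$ MeV as a $1/N_c$ correction. Corrections due to a prescribed
width of the size distribution were found in Ref.~\cite{GMS}. Molodtsov,
Siemiarczuk, Sissakian, Sorin and Zinovjev \cite{M06} mixed the $\sigma$-meson
with one phonon-like oscillation of the size \cite{MSZ} in the tadpole
approximation. They obtained two broad states at $749$ and $1063$ MeV and noticed
that the scalar channel can change strongly while the quark mass hardly does.
Their widths are reliable in order of magnitude only, because large graphs
cancel. Sch\"afer \cite{Sch} found in simulations that the $\sigma$-meson becomes
heavy as $N_c$ grows and the condensate becomes homogeneous, an effect which the
bubble sum misses. To our knowledge, no analytic calculation of the spectrum lets
the density, the sizes and the quark condensate respond to one another
self-consistently.

Here we carry out such a calculation for the model of Refs.~\cite{M06,MSZ}, with
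no tadpole approximation and no truncation of the size modes. For $N_c\geq3$ and
$N_f\leq3$ massless flavours, to leading order in the packing fraction, the
lightest scalar singlet has the mass
\begin{equation}
\label{main}
M_S^2=\frac{2b\,(b+2N_f-4)}{b+N_f-2}\;\frac{1}{\kappa\bar\rho^2}\,,\qquad
b=\frac{11N_c-2N_f}{3}\,,
\end{equation}
where $\bar\rho$ is the root mean square size and $\kappa$ is the kinetic
coefficient of the phonon. We bound the distance to the next state and, for
$N_f=2$, find the couplings and the width. For $N_f=2$ we also obtain results
valid at any packing fraction. The word ``exact'' always refers to the mean field
action which we now specify.

Let $\mu(z,\rho)$ be the density of instantons and anti-instantons with centre
$z$ and size $\rho$. The two species fluctuate together in the scalar channel.
The action is
\begin{align}
\label{S}
S={}&\int dz\left\{\int d\rho\,\mu\left[\ln\frac{\mu}{d(\rho)}-1\right]
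+\frac{\gamma}{2}\left(\int d\rho\,\rho^2\mu\right)^2\right\}\nonumber\\
&+N_f\int dz\,d\rho\;\mu\left[\ln\frac{m}{\rho\mu}+1\right]-W[m]\,.
\end{align}
The first line is the variational action of Diakonov and Petrov
\cite{DP84,DPW}. In it $d(\rho)=C\rho^{-5}(\Lambda\rho)^b$ is the one-instanton
weight and $\gamma=\beta\xi^2$ is the strength of the repulsion, with
$\beta=8\pi^2/g^2$ and $\xi$ a number. As in Ref.~\cite{M06}, the coupling in $C$
and $\gamma$ is frozen.

The second line describes the quarks. At leading order in $1/N_c$ each
pseudoparticle carries the vertex $(\rho J)^{N_f}$, where $J(z,\rho)$ is a quark
bilinear \cite{DP86,DPW}. Fixing $J$ by a multiplier $m(z,\rho)$ gives
$N_f\int[mJ-\mu\ln(\rho J)]-W[m]$, and eliminating $J=\mu/m$ gives
Eq.~(\ref{S}). The quark loop is
$$
W[m]=N_f\,{\rm Tr}\ln\left(1+i\hat k^{-1}{\cal M}\right),\qquad
{\cal M}(k,l)=\int dz\,d\rho\;e^{-i(k-l)z}\,m\,G(k,\rho)G(l,\rho)\,,
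$$
with $G=2\pi\rho F(k\rho)$ and the zero-mode form factor
\begin{equation}
\label{F}
F(q)=-q\frac{d}{dq}\big[I_0K_0-I_1K_1\big](q/2)
=\frac4\pi\int_0^{\pi/2}d\theta\;qK_1(q\cos\theta)\cos^3\theta\,.
\end{equation}
The last form follows from the addition theorem
$K_0(q\cos\theta)=\sum_n(-1)^nI_n(q/2)K_n(q/2)e^{2in\theta}$. Since $tK_1(t)$
decreases, $F$ is positive and decreases from $F(0)=1$.

Finally, a slowly varying change $\delta\rho(z,\rho)$ of the sizes costs the
action \cite{MSZ}
\begin{equation}
\label{kin}
S_{kin}=\frac{\kappa}{2}\int dz\,d\rho\;\mu
\left(\frac{\partial\,\delta\rho}{\partial z}\right)^2 .
\end{equation}
We take $\kappa$, which is of order $\beta$, as an input. Ref.~\cite{M06} uses
$\kappa=0.9\beta$ and keeps one mode of $\delta\rho$.

We write $n=\int d\rho\,\mu$, $\langle f\rangle=n^{-1}\int d\rho\,\mu f$ and
$\langle f,h\rangle=\langle fh\rangle$. We also put
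$$
\bar\rho^2=\langle\rho^2\rangle\,,\qquad r=\rho^2/\bar\rho^2\,,\qquad
\nu=\gamma n\bar\rho^4\,,\qquad \int_k=\int\frac{d^4k}{(2\pi)^4}\,.
$$
The homogeneous saddle point with broken chiral symmetry obeys
\begin{equation}
\label{saddle}
\mu=mJ=d(\rho)\,(\rho J)^{N_f}e^{-\nu r},\qquad
J=4N_c\int_k\frac{G^2M}{D}\,,\qquad M(k)=\int d\rho\;mG^2,
\end{equation}
where $D=k^2+M^2(k)$. Integrating $\mu=mJ$ over $\rho$ gives the usual gap
equation $n=4N_c\int_kM^2/D$. By Eq.~(\ref{F}), $M(k)\leq M_0\equiv M(0)$.

Now put $\mu\to\mu(1+f)$ and $m\to m(1+\sigma)$, where $f(\rho)$ and
$\sigma(\rho)$ carry Euclidean momentum $p$. The quadratic part of
Eq.~(\ref{S}) is $n/2$ times
$$
(1-N_f)\langle f^2\rangle+\nu\langle rf\rangle^2+2N_f\langle f\sigma\rangle
-N_f\langle\sigma,(1+T)\sigma\rangle\,.
$$
The integral operator $T(p)$ is defined by
\begin{equation}
\label{T}
n\langle\sigma,T\sigma\rangle=4N_c\int_k\frac{k_1\cdot k_2-M_1M_2}{D_1D_2}
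\left(\int d\rho\;m\,\sigma\,G_1G_2\right)^2,
\end{equation}
and the indices refer to $k_1=k$ and $k_2=k+p$.

This operator satisfies $-1<T<1$. To see it, let
$s_i=\int d\rho\,m\sigma^2G_i^2$. By the Schwarz inequality the squared integral
in Eq.~(\ref{T}) is bounded by both $M_1s_2$ and $M_2s_1$, hence by their
geometric mean. Also $|k_1\cdot k_2-M_1M_2|<(D_1D_2)^{1/2}$ almost everywhere.
The modulus of the integrand is therefore below
$\frac12(M_1s_1/D_1+M_2s_2/D_2)$. By Eq.~(\ref{saddle}), $4N_c\int_k$ of this
expression equals $n\langle\sigma^2\rangle$, which proves the claim.

The saddle point in $\sigma$ is thus $\sigma=(1+T)^{-1}f$. It leaves
$\frac n2\langle f,Hf\rangle$ with
\begin{equation}
\label{H}
H=H_0+\nu\,|r\rangle\langle r|\,,\qquad H_0=1-\frac{N_fT}{1+T}\,.
\end{equation}
Since $T/(1+T)<1/2$ and $S_{kin}\geq0$, {\it for $N_f\leq2$ the scalar channel
is stable at every Euclidean momentum and every packing fraction.}

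For $N_f=2$ we have $H_0=(1-T)/(1+T)$. If there is only one size, $n(1-T)$ is the
inverse $\sigma$-propagator $R_\sigma(p)$ of Refs.~\cite{DP86,M06}. The usual
$\sigma$-meson is therefore a zero of $H_0$. What the bubble sum omits is the
second term of $H$, the response of the repulsive mean field to a local change
of $n\bar\rho^2$.

The size of that term is fixed by the scale anomaly. For homogeneous fields let
$\mu_t(\rho)=t^5\mu(t\rho)$ and $m_t(\rho)=t^4m(t\rho)$, so that
$M_t(k)=tM(k/t)$. Every term of the action density ${\cal S}$ scales as $t^4$,
apart from the factor $(\Lambda\rho)^b$ under the logarithm. For arbitrary
$\mu$ and $m$, therefore,
\begin{equation}
\label{scale}
{\cal S}[\mu_t,m_t]=t^4\big({\cal S}[\mu,m]+bn\ln t\big)\,.
\end{equation}
At the saddle point the derivative at $t=1$ vanishes, so ${\cal S}=-bn/4$. On the
other hand, Eq.~(\ref{saddle}) gives ${\cal S}=(N_f-1-\nu/2)n-W$, where
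$W=2N_cN_f\int_k\ln(D/k^2)$ per unit volume. Equating the two and using the gap
equation, we find
\begin{equation}
\label{nu}
\nu=\frac b2+N_f-2-N_f\Delta\,,\qquad
\Delta=\frac{4N_c}{n}\int_k\left[\ln\frac{D}{k^2}-\frac{M^2}{D}\right].
\end{equation}
Next, differentiate Eq.~(\ref{scale}) at $t=1$ and then vary $\mu$ about the
saddle point, with $m$ eliminated. The result at $p=0$ is
\begin{equation}
\label{ward}
Hv=b\,,\qquad v=5+\rho\,\partial_\rho\ln\mu\,,\qquad
\langle v\rangle=4\,,\quad\langle rv\rangle=2\,.
\end{equation}
In particular $\langle1,H^{-1}1\rangle=4/b$. This is the known low-energy theorem
for the compressibility of the liquid \cite{NSVZ,DP84,DPW}.

The kernel $H_0$ alone violates this theorem badly. Take $N_f=2$, $p=0$ and
define
$$
A(\rho)=(1-T)1=\frac{8N_c}{J}\int_k\frac{G^2M^3}{D^2}\,,\qquad
\alpha=\langle A\rangle=\frac{8N_c}{n}\int_k\frac{M^4}{D^2}\,.
$$
Jensen's inequality gives $\langle1,H_0^{-1}1\rangle\geq(2-\alpha)/\alpha$. The
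value $\alpha=0.222$ of Ref.~\cite{M06} makes this $8.0$, against $4/b=0.41$.

Eq.~(\ref{ward}) also determines the stiffness of the mean size for $N_f=2$. The
relative change of $\bar\rho$ is
$R=\frac12(\langle rf\rangle-\langle f\rangle)$. Let $\frac12nKR^2$ be the least
action density at given $R$, all other modes being relaxed. The map
$$
f\to\tilde f=f-\tfrac12\langle f\rangle\,v
$$
is its own inverse. By Eq.~(\ref{ward}) it preserves $\langle f,Hf\rangle$, and
$\langle r\tilde f\rangle=2R$. Hence $K$ is the minimum of
$\langle\tilde f,H\tilde f\rangle$ at $\langle r\tilde f\rangle=2$. {\it At any
packing fraction} this gives
\begin{equation}
\label{K}
K=2b-8\Delta+\frac{4}{\langle r,H_0^{-1}r\rangle}\,,\qquad
0\leq K-(2b-8\Delta)\leq\frac{4\langle A(2-A)\rangle}{\langle r(2-A)\rangle^2}\,.
\end{equation}
The upper bound comes from the trial function $\tilde f\propto(1+T)1=2-A$.

To bound $\Delta$, expand its integrand as $\sum_{l\geq2}(M^2/D)^l/l$. The first
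term gives $\alpha/4$. In the others replace $M$ by $M_0$ and use
$\sum_{l\geq3}[l(l-1)(l-2)]^{-1}=1/4$. Then
\begin{equation}
\label{Delta}
\frac\alpha4\leq\Delta\leq\frac\alpha4+\frac{N_cM_0^4}{16\pi^2n}\,.
\end{equation}
Thus $K\to2b$ in a dilute liquid.

We now turn to the spectrum, for general $N_f$, and expand in
$\varepsilon=(M_0\bar\rho)^2$. The gap equation makes $\varepsilon$ proportional
to the packing fraction $n\bar\rho^4=\nu/\gamma$, so $\varepsilon=O(1/\beta)$.
The momenta of interest, $p^2\bar\rho^2\sim1/\kappa$, are of the same order. At
leading order we may put $W=2N_cN_f\int_kM^2/k^2$ and keep the momentum
dependence only in $S_{kin}$. The neglected terms are of relative order
$\varepsilon\ln\varepsilon$.

Use the variable $u=\ln\rho$, and let a prime denote $d/du$. Put $\mu=nP(u)/\rho$
with $\int du\,P=1$, and $m=\mu/(\sqrt n\,\rho\,j(u))$. Then
\begin{equation}
\label{Mk}
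M(k)=4\pi^2\sqrt n\,\big\langle\rho F^2(k\rho)/j\big\rangle\,.
\end{equation}
With $\eta=1-N_f/2$ the action density becomes
\begin{equation}
\label{dil}
{\cal S}=n\big(\eta\ln n+E[P]\big)+\frac\gamma2\,n^2\bar\rho^4,\qquad
E={\cal E}[P]-(b+2N_f-4)\langle u\rangle+{\rm const}\,,
\end{equation}
where
\begin{equation}
\label{E}
{\cal E}=\langle\ln P\rangle+N_f\max_j\left\{-\langle\ln j\rangle
-4\pi^2N_c\int du_1du_2\,\frac{P_1P_2}{j_1j_2}\,{\cal K}(u_1-u_2)\right\},
\end{equation}
$$
{\cal K}(u)=\int dw\;\Phi(w)\Phi(w+u)\,,\qquad\Phi(w)=e^wF^2(e^w)\,.
$$
The stationary point in $j$ is a maximum because the braces are concave in
$\ln j$. The saddle point equations are
\begin{equation}
\label{jP}
j(u)=8\pi^2N_c\int du_1\,{\cal K}(u-u_1)\frac{P_1}{j_1}\,,\qquad
P\propto j^{N_f}e^{2\nu u-\nu r},
\end{equation}
with $2\nu=b+2N_f-4$. We shall not need their explicit solution. The essential
point is that ${\cal E}$ is invariant under translations of $u$.

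Any small fluctuation of $\mu$ can be written as a change of density
$n\to ne^x$ together with a displacement $u\to u+\psi(u)$ of each pseudoparticle.
Then $\delta\rho=\rho\psi$ and $R=\langle r\psi\rangle$, and the action density
is $n$ times
$$
e^x\big[\eta(\ln n+x)+E(\psi)\big]+\frac\nu2\,e^{2x}\langle re^{2\psi}\rangle^2 .
$$
The linear terms vanish when $\eta\ln n+\eta+E(0)+\nu=0$ and $\delta E=-2\nu R$.
With these relations the quadratic terms are
$$
\tfrac12\left\{\eta x^2+\nu(x+2R)^2+4\nu\langle r\psi^2\rangle+Q[\psi]\right\},
$$
where $Q$ is the second variation of ${\cal E}$. By translation invariance $Q$ is
unchanged if a constant is added to $\psi$. Write $\psi=R+\psi_\perp$, so that
$\langle r\psi_\perp\rangle=0$, and add Eq.~(\ref{kin}). The result is
\begin{align}
\label{quad}
S^{(2)}=\frac n2\int_p\Big\{&\eta x^2+\nu(x+2R)^2
+(4\nu+\kappa\bar\rho^2p^2)R^2\nonumber\\
&+(4\nu+\kappa\bar\rho^2p^2)\langle r\psi_\perp^2\rangle+Q[\psi_\perp]\Big\}\,.
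\end{align}

The first line decouples from the second, whatever the form factor and the width
of the size distribution. The density follows the size, $x=-2\nu R/(\nu+\eta)$,
and the propagator of $R$ has a single pole at $p^2=-M_S^2$ with
\begin{equation}
\label{MS}
\kappa\bar\rho^2M_S^2=4\nu\left(1+\frac{\eta}{\nu+\eta}\right).
\end{equation}
Since $\nu+2\eta=b/2$ and $\nu+\eta=(b+N_f-2)/2$, this is Eq.~(\ref{main}). For
$N_f=2$ it reads $\kappa\bar\rho^2M_S^2=2b$, in agreement with Eq.~(\ref{K}). The
mechanism resembles that of the exact breathing mode of a scale invariant gas in
a harmonic trap \cite{PR}. Here the trap is supplied by the repulsion.

It remains to show that no mode $\psi_\perp$ lies lower. This is not obvious,
since quark exchange attracts pseudoparticles of similar size. We need a lower
bound on $Q$, that is, convexity under displacements in the sense of
Ref.~\cite{McC}.

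Because $F$ decreases, $\Psi=\Phi-\Phi'$ is non-negative. Integration by parts
gives ${\cal K}-{\cal K}''=\int dw\,\Psi(w)\Psi(w+u)$, and therefore
\begin{equation}
\label{Kineq}
{\cal K}''\leq{\cal K}\,,\qquad j''\leq j\,.
\end{equation}
The second inequality follows from the first by Eq.~(\ref{jP}).

Under the displacement the entropy term in Eq.~(\ref{E}) changes by
$-\langle\ln(1+\psi')\rangle$, so it contributes $\langle\psi'^2\rangle$ to $Q$.
The quark term is a maximum over $j$. We bound it from below by letting each
pseudoparticle keep its vacuum value of $j$, a choice that is exact through first
order in $\psi$. Using Eq.~(\ref{Kineq}) we get
$$
Q\geq\langle\psi'^2\rangle-\frac{N_f}{2}\int du_1du_2\;\Pi\,(\psi_1-\psi_2)^2,
\qquad\Pi=8\pi^2N_c\frac{P_1P_2}{j_1j_2}\,{\cal K}(u_1-u_2)\,.
$$
By Eq.~(\ref{jP}), $\int du_2\,\Pi=P_1$. The kernel $\Pi$ is also positive
definite, since ${\cal K}$ is an autocorrelation. Expanding the square after
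subtracting the mean of $\psi$ gives
\begin{equation}
\label{Q1}
Q\geq\langle\psi'^2\rangle-N_f\big\langle(\psi-\langle\psi\rangle)^2\big\rangle\,.
\end{equation}

We now use the spectral gap criterion of Chen and Wang \cite{CW} in the following
form. Let $P=e^{-V}$, and let $\omega$ and $h$ be positive functions. Then
\begin{equation}
\label{CW}
-\left(\frac{h'-V'h}{\omega}\right)'\geq\lambda h\quad\Longrightarrow\quad
\langle\psi'^2\rangle\geq\lambda\min_c\langle\omega(\psi-c)^2\rangle\,.
\end{equation}
For a proof, take $\chi$ of compact support with $\langle\omega\chi\rangle=0$, and
let $Y$ be the compactly supported solution of $Y'=-P\omega\chi$. The hypothesis
says that $Y_0=Ph$ obeys $-(Y_0'/(P\omega))'\geq\lambda Y_0/P$. Multiply this by
$Y^2/Y_0$, integrate by parts and complete the square. The result is
$$
\lambda\int du\,\frac{Y^2}{P}\leq\int du\,\frac{Y'^2}{P\omega}
=\langle\omega\chi^2\rangle\,.
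$$
Hence $\langle\omega\chi\psi\rangle^2=(\int du\,Y\psi')^2\leq
\langle\omega\chi^2\rangle\langle\psi'^2\rangle/\lambda$. The supremum over $\chi$
gives Eq.~(\ref{CW}).

In our case, with $\ell=j'/j$,
$$
V'=2\nu(r-1)-N_f\ell\,,\qquad V''=4\nu r-N_f\ell'\,.
$$
Eq.~(\ref{Kineq}) gives $\ell'\leq1-\ell^2$, so $a\ell-\ell'\geq-1-a^2/4$ for any
number $a$. For $N_c\geq3$ we also have $\nu\geq\frac72+\frac23N_f$. We apply the
criterion twice, assuming $N_f\leq3$.

For $\omega=1$ and $h=e^{-2u}$, the left side of the hypothesis divided by $h$ is
$$
4\nu-4+N_f(2\ell-\ell')\;\geq\;\lambda_1\equiv4\nu-4-2N_f\;\geq\;
10+\tfrac23N_f\;\geq\;4N_f\,.
$$
For $\omega=r$ and $h=e^{7u/4}$ it is
$$
\frac{7\nu}{2}+\frac1r\left[\frac\nu2+\frac7{16}
+N_f\left(\frac\ell4-\ell'\right)\right]\geq\frac{7\nu}{2}\,,
$$
because the bracket is at least
$\frac{35}{16}-(\frac{65}{64}-\frac13)N_f>0$. Inserting both estimates in
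Eq.~(\ref{Q1}), we obtain
\begin{equation}
\label{gap}
Q[\psi_\perp]\geq\left(1-\frac{N_f}{\lambda_1}\right)\frac{7\nu}{2}\,
\langle r\psi_\perp^2\rangle\geq\frac{21\nu}{8}\,\langle r\psi_\perp^2\rangle\,.
\end{equation}
Every mass $M_\perp$ in the second line of Eq.~(\ref{quad}) thus obeys
$\kappa\bar\rho^2M_\perp^2\geq53\nu/8$. Eq.~(\ref{MS}) gives
$\kappa\bar\rho^2M_S^2\leq44\nu/9$, which is smaller. {\it The dilatation is the
lightest scalar singlet, and it is isolated.} For $N_c=3$ and $N_f=2$ we have
$\lambda_1=34/3$, and the first inequality in Eq.~(\ref{gap}) gives
\begin{equation}
\label{ratio}
M_\perp^2\geq\tfrac{117}{68}\,M_S^2\,,\qquad M_\perp>1.31\,M_S\,.
\end{equation}

From now on $N_f=2$, so that $\eta=0$ and $\nu=b/2$. Eq.~(\ref{quad}) shows what
has become of the usual $\sigma$-meson. Without the response term $\nu(x+2R)^2$
the field $x$ would have no stiffness at leading order. Its propagator would be
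governed by the small soft part of the quark loop,
$$
R_\sigma(p)\simeq2N_cM_0^2\,(p^2+4M_0^2)\int_{k<1/\bar\rho}\frac1{D_1D_2}\,,
$$
which vanishes at the mass $2M_0$. This function is
$O(n\varepsilon\ln\varepsilon)$ for all complex $p$ of order $M_0$, the threshold
included. It cannot compensate the stiffness $n\nu$. {\it The pole at $2M_0$ is
therefore absent.} This conclusion does not depend on the phonon kinetic term,
since for $\kappa=0$ the form (\ref{quad}) is positive and has no poles at all.
If only the mean size is given a kinetic term, as in Ref.~\cite{M06}, then $M_S$
is the only pole. A finite range of the repulsion, $\gamma\to\gamma(p)$, changes
only the coefficient of $(x+2R)^2$ and does not move $M_S$.

The quark and gluon content of the state is read off in the same way. The
independent fields are $y=x+2R$, with the constant propagator $2/(bn)$, and the
canonically normalized meson field
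$$
\varphi=F_SR\,,\qquad F_S^2=\kappa n\bar\rho^2=2bn/M_S^2\,.
$$
The gluon condensate is proportional to $n$, and $\delta n=n(y-2R)$. Its
correlation function is therefore
\begin{equation}
\label{nn}
C_{nn}(p)=\frac{2n}{b}\left(1+\frac{M_S^2}{p^2+M_S^2}\right).
\end{equation}
The meson supplies exactly one half of the low-energy theorem $C_{nn}(0)=4n/b$.

Under a dilatation the function $j$ is carried along with the pseudoparticles.
Eq.~(\ref{Mk}) then gives
\begin{equation}
\label{Mchange}
M(k)\to e^{y/2}M(ke^R)\,.
\end{equation}
Thus {\it the meson leaves the constituent mass $M_0$ unchanged} and modulates
only the range of $M(k)$. The quark condensate is proportional to $\int_kM/k^2$,
so its relative change is $y/2-2R$. It follows that
\begin{equation}
\label{content}
\frac{\langle0|\bar qq|\varphi\rangle}{\langle0|\bar qq|0\rangle}
=\frac{\langle0|G^a_{\mu\nu}G^a_{\mu\nu}|\varphi\rangle}
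{\langle0|G^a_{\mu\nu}G^a_{\mu\nu}|0\rangle}=-\frac{2}{F_S}\,.
\end{equation}
This relation takes the place of a mixing angle. As a check, the mixed
correlation function of the two relative changes at $p=0$ is
$1/(bn)+2/(bn)=3/(bn)$, as scale covariance requires for a condensate of
dimension three \cite{NSVZ}.

The decay into two pions needs no cancellation between graphs. We introduce the
pions as a chiral rotation of $m$, so that they have only derivative couplings.
By Eq.~(\ref{Mchange}) the meson enters the quark loop through a vertex which
vanishes as $k^2\bar\rho^2\ln(k\bar\rho)$ for soft quarks. Loop momenta of order
$M_0$ are then suppressed by $\varepsilon$, up to logarithms, and the loop is
dominated by $k\sim1/\bar\rho$. There it can be expanded in the external momenta,
even on the mass shell. The only chirally invariant term with two derivatives and
two pions is $R(\partial\pi)^2$. As for a dilaton \cite{EL}, its coefficient is
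fixed by the response of $F_\pi^2$ to a constant field.

In the dilute liquid \cite{DP86}
$$
F_\pi^2=\frac{N_cM_0^2}{4\pi^2}\left[\ln\frac1{M_0^2\bar\rho^2}+c\right].
$$
The logarithm comes from $4N_c\int_kM^2/D^2$. The number $c$ depends only on the
shape of $P$, which a dilatation preserves. Since $\delta M_0=0$ and
$\delta\ln\bar\rho=R$, we obtain
$$
{\cal L}_{int}=\frac{\zeta}{2F_S}\,\varphi\,(\partial\pi^a)^2,\qquad
\zeta=\frac{\partial\ln F_\pi^2}{\partial R}=-\frac{N_cM_0^2}{2\pi^2F_\pi^2}\,.
$$
The amplitude for each of the three pairs $\pi^a\pi^a$ has modulus
$|\zeta|M_S^2/(2F_S)$. In the chiral limit, therefore,
\begin{equation}
\label{width}
\Gamma_{\pi\pi}=\frac{3\zeta^2M_S^3}{128\pi F_S^2}
=\frac{3N_c^2}{1024\,\pi^5}\,\frac{M_0^4}{F_\pi^4}\,\frac{M_S^5}{b\,n}\,,
\end{equation}
with relative corrections of order $\varepsilon\ln^2\varepsilon$.

For an illustration we take the parameters given in Ref.~\cite{M06} before the
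tadpole correction, regarding $C$ and $\gamma$ as fitted to them:
$$
\kappa=17.1\,,\quad n=1.03\,(280~{\rm MeV})^4,\quad n\bar\rho^4=6.0\cdot10^{-3},
$$
$$
M_0=385~{\rm MeV}\,,\quad F_\pi=121~{\rm MeV}\,.
$$
Eqs.~(\ref{main}), (\ref{ratio}) and (\ref{width}) give
$$
M_S\simeq1.08~{\rm GeV}\,,\qquad\Gamma_{\pi\pi}\simeq0.2~{\rm GeV}\,,\qquad
M_\perp>1.4~{\rm GeV}\,.
$$
The first two numbers are close to those of the heavier state of
Ref.~\cite{M06}. The lighter state found there has no counterpart.

The effect of finite density can be estimated from Eqs.~(\ref{K}) and
(\ref{Delta}). For a narrow distribution the upper bound in Eq.~(\ref{K}) is
$4\alpha/(2-\alpha)$. With $\alpha=0.222$ we find $18.4\leq K\leq19.4$, to be
compared with $2b=19.3$. We have not computed the quark loop correction to the
kinetic term, whose natural relative size is $N_cM_0^2/(4\pi^2F_S^2)\simeq0.1$.
The numbers above remain indicative. The product $M_S\bar\rho$ is close to one at
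these parameters, and the absolute mass scale depends on $\kappa$, which varies
with the deformation ansatz \cite{MSZ}. Eqs.~(\ref{K}) and (\ref{ratio}), the pole
fraction in Eq.~(\ref{nn}) and the equality of the two ratios in
Eq.~(\ref{content}) do not involve $\kappa$.

In summary, the mixing of the scalar quark density with the excitations of the
instanton liquid can be solved without truncation. The observation of
Ref.~\cite{M06}, that the scalar channel is far more sensitive to these
excitations than the quark mass, holds in a sharp form. The repulsion required by
the scale anomaly removes the $\sigma$ pole of the bubble sum altogether. The
lightest state that remains is a joint dilatation of both condensates at fixed
constituent mass, with the mass (\ref{main}) and the width (\ref{width}). These
are statements about the mean field theory. They do not exclude the light
$\sigma$-meson seen in simulations at $N_c=3$ \cite{Sch}, or the observed
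$f_0(500)$. They indicate that in this model such a state must come from effects
beyond the mean field, such as pseudoparticle correlations or $\pi\pi$
rescattering. This agrees with its behaviour at larger $N_c$ in
Refs.~\cite{Pel,Sch}.

\end{document}
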